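\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\bf REFINED RESTRICTED INVOLUTIONS BY REFLECTION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Let $i_n^k(\alpha)$ count the involutions of length $n$ with $k$ fixed points
and no occurrence of the pattern $\alpha$, and let $i_n^k(\emptyset;\alpha)$
count those with a single occurrence. Deutsch, Robertson, and Saracino proved
that $i_n^k(132)$, $i_n^k(213)$, and $i_n^k(321)$ all equal the same ballot
number. We give a short proof that uses only the symmetry of an involution
about its diagonal and Pascal's rule. The key step is that the pattern $132$
can be detected in the upper half of an involution. We then recover their
formulas for $i_n^k(\alpha)$ and $i_n^k(\emptyset;\alpha)$ for every
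$\alpha\in S_3$. In particular, their longest argument is replaced by a
bijection showing that $i_n^k(\emptyset;321)=k\,i_n^{k+2}(321)$.
\end{abstract}

\section{Introduction}

A permutation $\pi=\pi_1\cdots\pi_n$ is an \emph{involution} if it is its own
inverse. An \emph{occurrence} of a pattern $\alpha$ in $\pi$ is a subsequence
whose entries are in the same relative order as those of $\alpha$, and $\pi$
\emph{avoids} $\alpha$ if it has none. Among the involutions of length $n$ with
$k$ fixed points, let $i_n^k(\alpha)$ be the number that avoid $\alpha$ and
$i_n^k(\emptyset;\alpha)$ the number with exactly one occurrence of $\alpha$.
Both are zero when $n-k$ is odd, so throughout we write
\[
n=2m+k,
\]
where $m$ is the number of transpositions. These numbers were determined for
all $\alpha\in S_3$ in [DRS]. The main result of that paper is the following.

\begin{thm}[Deutsch, Robertson, and Saracino]\label{main}
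For all $m,k\ge0$, each of $i_n^k(132)$, $i_n^k(213)$, and $i_n^k(321)$ equals
\[
b(m,k):=\binom{2m+k}{m}-\binom{2m+k}{m-1}=\frac{k+1}{n+1}\binom{n+1}{m}.
\]
Moreover, $i_n^k(231)=i_n^k(312)$, $i_n^k(\emptyset;132)=i_n^k(\emptyset;213)$,
and $i_n^k(\emptyset;231)=i_n^k(\emptyset;312)$.
\end{thm}

The proof in [DRS] treats $321$ with the Robinson--Schensted correspondence and
takes the count for $132$ from Guibert and Mansour [GM], who decompose a
$132$-avoiding involution around its largest entry and then grow a generating
tree. A second proof in [DRS] uses two bijections with partial Dyck paths,
checked case by case. Later routes pass through results on all permutations.
Elizalde [E] restricts bijections with Dyck paths to symmetric paths, and Bloom
and Saracino [BS] study a bijection from $321$-avoiding to $132$-avoiding
permutations that respects both fixed points and inverses. Barnabei, Bonetti,
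and Silimbani [BBS] describe the $321$-avoiding involutions by Motzkin paths.

Our proof of Theorem \ref{main} quotes no result, and it needs no tableaux,
generating functions, or Catalan numbers. For $321$ we use the paths of [BBS].
The saving is in the harder pattern $132$, where Lemma \ref{half} lets us
discard everything below the diagonal. After that, the delicate move in the
tree of [GM], which turns a fixed point into a transposition, becomes the
identity map. The first condition of that lemma and its fixed-point-free case
are in [GM]; we have not seen the general statement elsewhere.

We also reprove the other fixed-point enumerations of [DRS]. For the pattern
$123$, and only there, we use one classical fact. A \emph{left-to-right
minimum} is an entry smaller than all entries before it.

\begin{thm}[Simion and Schmidt, {[SiS]}]\label{sis}
A $123$-avoiding permutation of a given length is determined by the positions
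and values of its left-to-right minima, and so is a $132$-avoiding one. There
is a bijection between the two classes that preserves these positions and
values.
\end{thm}

Section 2 proves Theorem \ref{main} and then treats the remaining avoided
patterns. Section 3 treats patterns that occur once.

\medskip\noindent
{\it Notation.} A transposition $(p\;q)$ of $\pi$, with $p<q$, is an \emph{arc}
with \emph{opener} $p$ and \emph{closer} $q$. It \emph{covers} the positions
strictly between $p$ and $q$. Two arcs are \emph{nested} if one covers both
ends of the other. After deleting or inserting entries we renumber, preserving
relative order.

\section{Involutions with No Occurrence of a Length Three Pattern}

Conjugation by $i\mapsto n+1-i$ preserves cycle type and exchanges occurrences
of $132$ with those of $213$, and of $231$ with those of $312$. As noted in
[DRS], this gives the last sentence of Theorem \ref{main}, and we may ignore
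$213$ and $312$ from now on.

The set of points $(i,\pi_i)$ of an involution is symmetric about the diagonal.
Reflection turns an occurrence of $\alpha$ into an occurrence of $\alpha^{-1}$,
exchanging its set of positions with its set of values. So when
$\alpha=\alpha^{-1}$ we have two facts.
\begin{enumerate}
\item[(R1)] If $\alpha$ has length three, then in any occurrence or in its
reflection, the median position is at most the median value.
\item[(R2)] If $\alpha$ occurs only once, that occurrence is its own
reflection. Thus $\pi$ permutes its positions among themselves, according to
$\alpha$.
\end{enumerate}

The \emph{upper word} $u(\pi)$ is the subsequence of entries with $\pi_i\ge i$.
For example, $u(65742138)=65748$. Let $A(m,k)$ be the set of $132$-avoiding
permutations of length $m+k$ whose last $k$ entries increase.

\begin{lem}\label{half}
An involution $\pi$ with $m$ arcs avoids $132$ if and only if its openers are
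$1,\dots,m$ and $u(\pi)$ avoids $132$. Consequently $i_n^k(132)=|A(m,k)|$.
\end{lem}

\begin{proof}
If a non-opener $p$ precedes an opener $q$, then positions $p,q,\pi_q$ carry
the occurrence $\pi_p\,\pi_q\,q$ of $132$. So both conditions are necessary.

Now let the openers be $1,\dots,m$, and suppose that $132$ occurs at positions
$p<q<r$. By (R1) we may assume $q\le\pi_r$. Then $q<\pi_q$, so $q$ is an
opener, and hence so is $p$. Therefore $\pi_r>\pi_p>m$, and $r$ is not a closer.
The occurrence thus lies in $u(\pi)$.

Finally, when the openers are $1,\dots,m$, the upper word lists their partners
and then the fixed points in increasing order. Every arrangement of
$m+1,\dots,n$ whose last $k$ entries increase arises in this way exactly once.
\end{proof}

\begin{lem}\label{nest}
An involution with nested arcs has at least four occurrences of $321$. One
without nested arcs has exactly $\sum_f h(f)^2$, where $f$ runs over the fixed
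points and $h(f)$ is the number of arcs covering $f$.
\end{lem}

\begin{proof}
Two nested arcs form the pattern $4321$. Suppose there are none, and let $321$
occur at $p<q<r$. If $q$ were not fixed, (R1) would let us assume $q<\pi_q$,
giving the nesting $p<q<\pi_q<\pi_p$. So $q$ is fixed, $p$ is the opener of any
arc covering $q$, and $r$ is the closer of any such arc.
\end{proof}

Write $U$, $D$, $H$ for an opener, a closer, and a fixed point, and read these
letters as up, down, and horizontal steps. An involution then gives a
\emph{Motzkin path}, that is, a path from height $0$ to height $0$ that never
goes below $0$. A \emph{Dyck path} is a Motzkin path, possibly empty, with no
$H$. Having no nested arcs means that the $j$th opener is joined to the $j$th
closer for every $j$. So each Motzkin path comes from exactly one involution
without nested arcs, and $h(f)$ is the height of step $f$. By Lemma \ref{nest},
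\[
i_n^k(321)=|M(m,k)|,
\]
where $M(m,k)$ is the set of Motzkin paths with $m$ steps $U$ and $k$ steps
$H$ in which every $H$ is at height $0$.

\begin{proof}[Proof of Theorem \ref{main}]
We have $b(0,0)=1$, and for all other $m,k\ge0$ Pascal's rule gives
\begin{equation}\label{rec}
b(m,k)=b(m,k-1)+b(m-1,k+1),
\end{equation}
where a term with an argument $-1$ is zero. Since $|A(0,0)|=|M(0,0)|=1$, it is
enough to check that $|A(m,k)|$ and $|M(m,k)|$ satisfy \eqref{rec}.

In a member of $A(m,k)$ the entry $1$ is in position at most $m+1$. If it is in
position $m+1$, delete it. This is a bijection onto $A(m,k-1)$, since a $1$
followed only by increasing entries lies in no $132$. The remaining members
of $A(m,k)$ are exactly the members of $A(m-1,k+1)$, because in a
$132$-avoiding permutation the entries from $1$ onward increase.

If a member of $M(m,k)$ ends in $H$, delete that step. This is a bijection onto
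$M(m,k-1)$. Each remaining member is uniquely $R\,U\,P\,D$ with $P$ a Dyck
path. Replace it by $R\,H\,P$, which is an arbitrary member of $M(m-1,k+1)$
split at its last $H$.
\end{proof}

This completes the proof of the main result. We turn to the other patterns.

\begin{thm}
Let $n\ge1$. If $n$ is odd, $i_n^1(123)=\binom{n}{(n-1)/2}$. If $n$ is even,
$i_n^0(123)=i_n^2(123)=\binom{n-1}{n/2}$. For $k\ge3$, $i_n^k(123)=0$.
\end{thm}

\begin{proof}
Three fixed points form a $123$, so $k\le2$. The left-to-right minima of
$\pi^{-1}$ are the reflections of those of $\pi$. Hence a member of either
class in Theorem \ref{sis} is an involution exactly when its set of minima is
symmetric, and the bijection restricts to involutions. Their total number is
the telescoping sum $\sum_{2m+k=n}b(m,k)=\binom{n}{\lfloor n/2\rfloor}$. This
settles odd $n$.

For even $n$, a $123$-avoiding involution has two fixed points exactly when
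some left-to-right minimum is fixed, since the smaller of two fixed points must
be such a minimum. By Lemma \ref{half}, a $132$-avoiding involution with $m$
arcs has a fixed left-to-right minimum exactly when $m+1$ is fixed. This is the
case counted by the first term of \eqref{rec}. Thus
$i_n^2(123)=\sum_{2m+k=n}b(m,k-1)=\binom{n-1}{n/2}$, which is half the total.
\end{proof}

For $231$, cut $\{1,\dots,n\}$ into as many $\pi$-invariant intervals as
possible, and call the restrictions of $\pi$ to them its \emph{blocks}. An
occurrence of $231$ lies in one block, because its first entry exceeds its
last. The next lemma is due to Simion and Schmidt [SiS] for no occurrence, and
to Egge and Mansour [EM] for one. Fact (R2) gives a quick joint proof.

\begin{lem}\label{block}
A block with at most one occurrence of $231$ is decreasing or is $4231$.
\end{lem}

\begin{proof}
Let the block be $\pi_1\cdots\pi_n$. Two crossing arcs would form $3412$, which
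contains $231$ twice. So $\{1,\dots,\pi_1\}$ is invariant, whence $\pi_1=n$ and
$\pi_n=1$. Every increasing pair of entries forms a $231$ with this final $1$.
If the block is not decreasing, it therefore has exactly one increasing pair,
which by (R2) consists of fixed points $p<q$. By uniqueness $q=p+1$, all later
entries are below $p$, and all earlier entries are above $q$. Each later entry
completes a $231$, so $q=n-1$. The only earlier entry is then $n$, so the block
is $4231$.
\end{proof}

\begin{thm}\label{layer}
For $n\ge1$,
\[
i_n^k(231)=2^{m-1}\left(\binom{m+k}{m}+\binom{m+k-1}{m}\right).
\]
\end{thm}

\begin{proof}
Let $x$ mark arcs and $y$ fixed points, and put $t=1-2x$. Nonempty decreasing
blocks have generating function $(x+y)/(1-x)$, so sequences of them have
\[
B=\frac{1-x}{1-2x-y}=\frac{1+t}{2(t-y)}.
\]
The coefficient of $y^k$ is $\frac12(t^{-k-1}+t^{-k})$. Now use
$[x^j]\,t^{-r}=2^j\binom{j+r-1}{j}$, which holds for $j,r\ge0$ with
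$\binom{-1}{0}=1$.
\end{proof}

\section{Involutions with One Occurrence of a Length Three Pattern}

Each count in this section reduces to an object already counted in Section 2.
We set $b(-1,k)=0$.

\begin{thm}
We have $i_n^3(\emptyset;123)=b(m,2)=\frac3n\binom{n}{m}$, and
$i_n^k(\emptyset;123)=0$ for $k\ne3$.
\end{thm}

\begin{proof}
By (R2) the occurrence consists of three fixed points $a<f<c$, and there can be
no fourth. Only $a$ is both before and below $f$, and only $c$ is both after
and above it. So every arc covers $f$, and $f=m+2$.

Consider all involutions with exactly three fixed points $a<f<c$ in which every
arc covers $f$. As in [DRS], we pass to half of the involution. The subsequence
$\tau=\pi_1\cdots\pi_{f-1}\,c$ consists of $a$, in position $a$, and of
$f+1,\dots,n$ in any order. So the pattern of $\tau$ determines $\pi$, and it is
an arbitrary permutation of length $m+2$ not ending in $1$.

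The only $123$ through $f$ is $afc$. No increasing subsequence uses both an
opener and a closer, so any other occurrence, or its reflection, lies in
$\tau$. We are therefore counting $123$-avoiding permutations of length $m+2$
not ending in $1$. Theorem \ref{sis} matches them with the $132$-avoiding ones
not ending in $1$, and these form $A(m,2)$.
\end{proof}

The next formula is due to Guibert and Mansour [GM]. The proof amounts to their
bijection, read on upper words.

\begin{thm}
For $n\ge3$ we have $i_n^0(\emptyset;132)=0$, and for $k\ge1$,
\[
i_n^k(\emptyset;132)=b(m-1,k)=\frac{k+1}{n-1}\binom{n-1}{m-1}.
\]
\end{thm}

\begin{proof}
By (R2) the occurrence is a fixed point $p$ followed by an arc, so $m,k\ge1$.
As in Lemma \ref{half}, each pair of a non-opener and a later opener begins an
occurrence. There is thus only one such pair, so $p=m$ and the openers are
$1,\dots,m-1,m+1$. Hence $\pi$ comes from a unique $132$-avoiding involution
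$\sigma$, with $m$ arcs and $k-1$ fixed points, by inserting a fixed point just
before the last opener.

Make this insertion in any such $\sigma$. The new entry has nothing smaller to
its left, so the occurrences of $132$ correspond to the inversions among the
larger entries to its right. Those entries are the other fixed points and the
two ends of the arc with the last opener. They have exactly one inversion if
and only if that arc covers no fixed point. This says that the last $k$ entries
of $u(\sigma)$ increase, so by Lemma \ref{half} the count is $|A(m-1,k)|$.
\end{proof}

\begin{thm}
For $n\ge4$ we have $i_n^k(\emptyset;231)=0$ if $k<2$ or $m=0$, and otherwise
\[
i_n^k(\emptyset;231)=(k-1)2^{m-3}
\left(\binom{m+k-2}{m-1}+2\binom{m+k-3}{m-1}+\binom{m+k-4}{m-1}\right).
\]
\end{thm}

\begin{proof}
By Lemma \ref{block}, these involutions have one block $4231$ and all other
blocks decreasing. In the notation of Theorem \ref{layer} their generating
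function is $xy^2B^2$. For $k\ge2$ its coefficient of $y^k$ is
$\frac{k-1}{4}\,x\,(t^{-k}+2t^{1-k}+t^{2-k})$. Extract the coefficient of $x^m$
as before.
\end{proof}

The last formula is obtained in [DRS] from a recurrence on the smallest fixed
point, two Catalan convolution identities, and an induction. Here it is enough
to change two steps of a path.

\begin{thm}
For all $m,k\ge0$,
\[
i_n^k(\emptyset;321)=k\,i_n^{k+2}(321)=\frac{k(k+3)}{n+1}\binom{n+1}{m-1}.
\]
\end{thm}

\begin{proof}
By Lemma \ref{nest}, we are counting Motzkin paths with one $H$ at height $1$
and the other $k-1$ at height $0$. Such a path factors uniquely as on the left
below, where the displayed $H$ is the raised one and $P,Q$ are Dyck paths. Apply
the map
\[
R\;U\,P\,H\,Q\,D\;S\quad\longmapsto\quad R\;H\,P\,\underline{H}\,Q\,H\;S .
\]
The image is a member of $M(m-1,k+2)$ with one marked $H$ that is neither its
first $H$ nor its last. To invert, change the nearest $H$ before the mark to $U$
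and the nearest $H$ after it to $D$. There are $k$ choices of mark, so the count
is $k\,b(m-1,k+2)$.
\end{proof}

For example, $35142$ has the path $UUDHD$. Its image $HUD\underline{H}H$ is the
path of $13245$, with the fixed point $4$ marked.

\section*{References}
{\footnotesize\parindent0pt\parskip4pt

[BBS] M. Barnabei, F. Bonetti, and M. Silimbani, Restricted involutions and
Motzkin paths, arXiv:0812.0463 (2008).

[BS] J. Bloom and D. Saracino, Another look at bijections for pattern-avoiding
permutations, {\it Adv. in Appl. Math.} {\bf 45} (2010), 395--409.

[DRS] E. Deutsch, A. Robertson, and D. Saracino, Refined restricted
involutions, arXiv:math/0212267 (2002).

[E] S. Elizalde, Multiple pattern avoidance with respect to fixed points and
excedances, arXiv:math/0311211 (2003).

[EM] E. S. Egge and T. Mansour, 231-avoiding involutions and Fibonacci numbers,
arXiv:math/0209255 (2002).

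[GM] O. Guibert and T. Mansour, Restricted 132-involutions, {\it S\'em. Lothar.
Combin.} {\bf 48} (2002), Article B48a; arXiv:math/0201136.

[SiS] R. Simion and F. Schmidt, Restricted permutations, {\it European J.
Combin.} {\bf 6} (1985), 383--406.

}

\end{document}
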